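\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\er}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\dd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Regularity of electromagnetic fields in convex domains:\\
a proof by interior estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
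\maketitle

\begin{abstract}
Filonov and Prokhorov proved that the ``weak'' and the ``strong'' Maxwell
operators with coefficients of class $W_3^1$ are equal in every bounded domain
that is locally $(W_3^2\cap W_\infty^1)$-diffeomorphic to a convex one.
We give a short proof of this theorem. The boundary is replaced by a concave
weight, and both the electric and the magnetic estimates are derived from one
inequality for compactly supported fields. Neither boundary regularity theory
nor surface integrals are used.%
\footnote{Key words and phrases: Maxwell operator, Gaffney--Friedrichs
inequality, convex domains, concave weights.}
\end{abstract}

\section*{Introduction}

\subsection{Functional spaces}
Consider a medium occupying a bounded domain $\Om\subset\R^3$, with
permittivity $\er$ and permeability $\mu$. The letter $s$ stands for either of
these $(3\times3)$-matrix-functions. Our hypothesis on them is
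\begin{equation}
\label{coef}
s=\overline s=s^t,\qquad 0<s_0I\le s(x)\le s_1I,\qquad s\in W_3^1(\Om).
\end{equation}
Put
$$
F(\Om,s)=\{u\in L_2(\Om,\CC^3):\ \rot u,\ \div(su)\in L_2\},
$$
$$
\|u\|_{F(\Om,s)}^2=\|\rot u\|_{L_2}^2+\|\div(su)\|_{L_2}^2+(su,u)_{L_2}.
$$
The boundary conditions of a perfect conductor, $u_\tau|_{\dd\Om}=0$ and
$(su)_\nu|_{\dd\Om}=0$, are imposed in the following weak form.

\begin{defi}
A field $u\in F(\Om,s)$ belongs to the ``electric'' space $F(\Om,s,\tau)$ if
\begin{equation}
\label{tau}
(u,\rot h)_{L_2}=(\rot u,h)_{L_2}
\qquad\forall\,h\in L_2(\Om,\CC^3):\ \rot h\in L_2,
\end{equation}
and to the ``magnetic'' space $F(\Om,s,\nu)$ if
\begin{equation}
\label{nu}
(su,\n\ph)_{L_2}=-(\div(su),\ph)_{L_2}\qquad\forall\,\ph\in W_2^1(\Om).
\end{equation}
\end{defi}

The fields in $W_2^1(\Om,\CC^3)$ subject to \eqref{tau}, respectively
\eqref{nu}, form the spaces $W_2^1(\Om,\tau)$, respectively $W_2^1(\Om,s,\nu)$.
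We are concerned with the equalities
\begin{equation}
\label{eq}
F(\Om,\er,\tau)=W_2^1(\Om,\tau),\qquad F(\Om,\mu,\nu)=W_2^1(\Om,\mu,\nu).
\end{equation}

\subsection{Maxwell operator}
The ``weak'' Maxwell operator
$$
\mathcal M(E,H)=(i\er^{-1}\rot H,\ -i\mu^{-1}\rot E)
$$
is defined on the pairs $E\in F(\Om,\er,\tau)$, $H\in F(\Om,\mu,\nu)$ with
$\div(\er E)=\div(\mu H)=0$. Its extended version
$$
\mathcal L(E,\ph,H,\eta)=i\bigl(\er^{-1}\rot H+\n\eta,\ -\div(\mu H),\
-\mu^{-1}\rot E-\n\ph,\ \div(\er E)\bigr)
$$
is defined on
$F(\Om,\er,\tau)\oplus W_2^1(\Om)\oplus F(\Om,\mu,\nu)\oplus\mathring W_2^1(\Om)$.
Writing $W_2^1(\Om,\tau)$ and $W_2^1(\Om,\mu,\nu)$ in place of the two spaces
$F$, one obtains the ``strong'' operators $\mathcal M_s$ and $\mathcal L_s$.
Thus \eqref{eq} implies $\mathcal M=\mathcal M_s$ and $\mathcal L=\mathcal L_s$.

\subsection{Domains}
\begin{defi}
\label{class}
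We write $\Om\in\mathcal C(W_3^2\cap W_\infty^1)$ if each point of $\dd\Om$ has
an open neighbourhood $U$ and a bijection $\psi$ of $U$ onto an open set
$\tilde U$ such that $\psi$ and $\psi^{-1}$ are of class
$W_3^2\cap W_\infty^1$ and $\psi(U\cap\Om)$ is convex.
\end{defi}

The definition in \cite{FP} also asks that $\psi(U\cap\Om)$ be the intersection
of $\tilde U$ with a Lipschitz epigraph. This will not be needed.

\section{Regularity of electromagnetic fields}

\subsection{Statement of the result}
\begin{theorem}[{Filonov, Prokhorov \cite[Theorem 1.1]{FP}}]
\label{main}
Suppose that $\Om\subset\R^3$ is a bounded domain of class
$\mathcal C(W_3^2\cap W_\infty^1)$ and that $\er$, $\mu$ satisfy \eqref{coef}.
Then \eqref{eq} holds, so that $\mathcal L=\mathcal L_s$ and
$\mathcal M=\mathcal M_s$. Moreover,
\begin{equation}
\label{est}
\|E\|_{W_2^1}\le C\|E\|_{F(\Om,\er)},\qquad
\|H\|_{W_2^1}\le C\|H\|_{F(\Om,\mu)}
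\end{equation}
for all $E\in F(\Om,\er,\tau)$ and $H\in F(\Om,\mu,\nu)$.
\end{theorem}

Our purpose is to give a simpler proof. Besides Hilbert space arguments and the
calculus of weak derivatives, it relies on two textbook facts.
\begin{itemize}
\item[(S)] Sobolev's embedding: $W_2^1(G)\subset L_6(G)$ continuously for a
bounded convex domain $G\subset\R^3$ (see \cite[Chapter 7]{GT}).
\item[(I)] Interior regularity for a scalar equation: if $s$ is smooth and
positive definite in an open set, $p\in W^1_{2,\loc}$ and
$\div(s\n p)\in L_{2,\loc}$, then $p\in W^2_{2,\loc}$
(see \cite[Theorem 8.8]{GT}).
\end{itemize}

\subsection{Comments}
Estimates of the form \eqref{est} carry the names of Gaffney and Friedrichs.
For regular boundaries, \eqref{eq} was obtained by C.~Weber in 1981
($\dd\Om\in C^2$, coefficients in $C^1$) \cite{We} and by G.~Alberti and
Y.~Capdeboscq in 2014 ($\dd\Om\in C^{1,1}$, coefficients in $W^1_p$, $p>3$)
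\cite{AC}. In convex domains, the electric equality with Lipschitz $\er$ is due
to J.~Saranen (1982) \cite{Sa}, and the magnetic one with $\mu=I$ to S.~Kaizu
and F.~Kikuchi (1986) \cite{KK}. The case $\er=\mu=I$ is also treated in
\cite[Theorem 2.17]{ABDG}, by M.~Mitrea under the external ball condition
\cite{Mi}, and in the recent elementary exposition of D.~Pauly and M.~Waurick
\cite{PW}.

The only proof of Theorem \ref{main} in full generality that we know is the
original one. Following \cite{Mi}, it exhausts a convex domain by smooth convex
domains. It therefore needs \eqref{eq} for smooth domains, which is drawn from
decompositions of Birman--Solomyak type and from the boundary regularity of the
scalar Dirichlet and Neumann problems. It also needs the density of smooth
fields under each boundary condition, uniformly bounded extension operators,
and two separate computations of a surface integral in terms of curvature.

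All these steps are absent below, and the case $\er=\mu=I$ is not assumed known.
We keep the convex domain fixed and approximate its indicator function by powers
of a concave function $\te$ that vanishes on the boundary. The approximating
problem has the weight $\te^4$, while the gradient is estimated with the weight
$\te^6$. The spare factor $\te^2$ allows us to cut the field off near the
boundary, so only compactly supported fields have to be estimated. For these a
single inequality suffices (Lemma \ref{key}). In the magnetic case it is applied
to $\mu H$, and in the electric case to three fields $ME$ with skew-symmetric
matrices $M$.

Several ideas are borrowed. Using unequal weights to dispose of the boundary is
L.~H\"ormander's device in the $\overline\dd$-problem \cite[\S\S 4.1, 4.2]{Ho}.
G.~Da~Prato and A.~Lunardi \cite{DL} reach the scalar Neumann problem in a convex
set through log-concave weights on the whole space. Lemma \ref{key} is a
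weighted Bochner inequality; related identities with two powers of a convex or
concave function were used by V.~H.~Nguyen \cite{Ng}, and scalar second order
estimates with degenerate log-concave weights were proved by C.~A.~Antonini,
G.~Ciraolo and F.~Pagliarin \cite{ACP}. Both of these papers approximate the
domain. Correcting a field by the solution of an auxiliary problem, and then
showing that the correction tends weakly to zero, follows \cite{ABDG,Mi,FP}.
Finally, \eqref{alg1} is the real case of \cite[Lemma 3.1]{FP}, and the
splitting of $\n s$ in Lemma \ref{minor} and the reduction to a convex domain
are standard steps also used in \cite{FP}. We prove these in the form needed.

\subsection{Plan of the paper}
In \S\ref{aux} we introduce the weights and prove three short lemmas.
The weighted estimate is established in \S\ref{apriori}. In \S\ref{final} we
deduce Theorem \ref{main}, first for a convex domain and then in general.

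\section{Auxiliary statements}
\label{aux}
Since the coefficients are real, the real and imaginary parts of a field can be
treated separately. From now on all functions are real. We write $\n u$ for the
matrix with entries $(\n u)_{ij}=\dd_ju_i$, put $|A|^2=\tr(AA^t)$, and sum over
repeated coordinate indices.

\subsection{Weights and smooth coefficients}
\label{weights}
Until the end of \S\ref{convex}, $G$ is a bounded convex domain, $s$ satisfies
\eqref{coef} in $G$, and $\|\cdot\|$, $(\cdot,\cdot)$ refer to $L_2(G)$.
We may assume that $0\in G$. The gauge $g(x)=\inf\{\lambda>0:x\in\lambda G\}$ is
convex and Lipschitz. Hence the functions
$$
\te_k=\min\{1,\ k(1-g)\},\qquad k=2,3,\dots,
$$
are concave and Lipschitz, $0<\te_k\le1$ in $G$, and
\begin{equation}
\label{level}
\{\te_k>t\}=(1-t/k)\,G,\qquad 0<t<1.
\end{equation}
On any given compact subset of $G$ we have $\te_k=1$ for large $k$.

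We also fix symmetric matrix-functions $s^k\in C^\infty(\overline G)$ such that
$$
s_0I\le s^k\le s_1I,\qquad s^k\to s\quad\text{in }W_3^1(G)\text{ and a.e.}
$$
(here $k$ is an index, not a power). They are obtained by mollifying
$s(\lambda x)$ with $\lambda\uparrow1$.

\subsection{Algebraic lemma}
Let $R_1,R_2,R_3$ be the matrices of the maps $x\mapsto e_j\times x$, where
$e_j$ are the standard basis vectors.

\begin{lemma}
\label{alg}
Let $S=S^t$, $s_0I\le S\le s_1I$, and $M_j=S^{1/2}R_jS^{1/2}$. Then the $M_j$ are
skew-symmetric, and every real $(3\times3)$-matrix $A$ satisfies
\begin{align}
\label{alg1}
s_0^2|A|^2&\le\tr\bigl((SA)^2\bigr)+\tfrac12s_1^2|A-A^t|^2,\\
\label{alg2}
s_0^2|A|^2&\le\sum_{j=1}^3\tr\bigl((M_jA)^2\bigr)+\bigl(\tr(SA)\bigr)^2.
\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from $R_j^t=-R_j$. For any matrix $W$,
$$
|W|^2=\tr(W^2)+\tfrac12|W-W^t|^2=\sum_{j=1}^3\tr\bigl((R_jW)^2\bigr)+(\tr W)^2;
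$$
the last expression is computed from
$\sum_j(R_j)_{ab}(R_j)_{cd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$.
Take $W=S^{1/2}AS^{1/2}$. The traces above become those in \eqref{alg1} and
\eqref{alg2}, while $|W|\ge s_0|A|$ and $|W-W^t|\le s_1|A-A^t|$.
\end{proof}

\subsection{Lower order terms}
\begin{lemma}
\label{minor}
For each $\delta>0$ there are $C_\delta$ and $k_\delta$ such that
$$
\bigl\|\te_k^3|\n s^k|\,u\bigr\|\le\delta\|\te_k^3\n u\|+C_\delta\|\te_k^3u\|
\qquad\forall\,k\ge k_\delta,\quad\forall\,u\in W_2^1(G).
$$
\end{lemma}

\begin{proof}
Given $\gamma>0$, choose $K$ with $\|(|\n s|-K)_+\|_{L_3(G)}<\gamma$. The same
inequality holds for $s^k$ when $k$ is large. By scaling, (S) holds with one
constant in all the domains $\lambda G$, $1/2\le\lambda\le1$, in particular in
the sets \eqref{level}. So H\"older's inequality gives
$$
\int_{\{\te_k>t\}}|\n s^k|^2|u|^2dx\le
\int_{\{\te_k>t\}}\Bigl(2K^2|u|^2+C(G)\gamma^2\bigl(|\n u|^2+|u|^2\bigr)\Bigr)dx.
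$$
Multiply by $6t^5$, integrate over $0<t<1$, and take $C(G)\gamma^2=\delta^2$.
\end{proof}

\subsection{Interior regularity}
\begin{lemma}
\label{interior}
If $u$, $\rot u$ and $\div(s^ku)$ lie in $L_{2,\loc}(G)$ for some $k$, then
$u\in W^1_{2,\loc}(G)$.
\end{lemma}

\begin{proof}
After multiplication by a cut-off function, $u$ has compact support in $G$.
The Fourier transform in $\R^3$ splits it as $u=w+\n p$ with $w,\n p\in L_2(\R^3)$
and $\div w=0$. Since $\rot w=\rot u\in L_2$, Plancherel's theorem gives
$w\in W_2^1(\R^3)$. Thus $\div(s^k\n p)=\div(s^ku)-\div(s^kw)\in L_2(G)$,
and (I) applies.
\end{proof}

\section{A priori estimates}
\label{apriori}

\subsection{An inequality with a concave weight}
\begin{lemma}
\label{key}
Let $\te$ be a positive concave Lipschitz function in $G$, and let
$v\in W_2^1(G,\R^3)$ have compact support in $G$. Then
$$
\int_G\te^6\tr\bigl((\n v)^2\bigr)\,dx\le3\,\|\te^{-1}\div(\te^4v)\|^2.
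$$
\end{lemma}

\begin{proof}
By mollification we may assume that $v\in C_0^\infty(G)$. We may also assume
that $\te$ is smooth near $\supp v$: there its mollifications are positive and
concave, converge uniformly, and have gradients converging boundedly a.e.

Multiply the identity
$$
\tr\bigl((\n v)^2\bigr)=(\div v)^2-2\div(v\div v)+\dd_i\dd_j(v_iv_j)
$$
by $\te^6$ and integrate by parts. Put $\alpha=\te^3\div v$ and
$\beta=\te^2\,v\cdot\n\te$. By concavity,
$$
v_iv_j\,\dd_i\dd_j(\te^6)=30\beta^2+6\te^5v_iv_j\,\dd_i\dd_j\te\le30\beta^2 .
$$
Therefore
\begin{align*}
\int_G\te^6\tr\bigl((\n v)^2\bigr)\,dx
&\le\int_G(\alpha^2+12\alpha\beta+30\beta^2)\,dx\\
&=3\|\alpha+4\beta\|^2-2\|\alpha+3\beta\|^2,
\end{align*}
and $\alpha+4\beta=\te^{-1}\div(\te^4v)$.
\end{proof}

\subsection{Magnetic and electric fields}
For $u\in L_{2,\loc}(G,\R^3)$ define
\begin{align*}
N_k^\nu(u)&=\|\te_k^3\rot u\|+\|\te_k^{-1}\div(\te_k^4s^ku)\|+\|\te_k^2u\|,\\
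N_k^\tau(u)&=\|\te_k^{-1}\rot(\te_k^4u)\|+\|\te_k^3\div(s^ku)\|+\|\te_k^2u\|.
\end{align*}
The value is $+\infty$ unless the distributional derivatives involved are in
$L_{2,\loc}(G)$. No boundary condition appears in the next statement.

\begin{theorem}
\label{weighted}
There are $C$ and $k_0$ with the following property. Let $k\ge k_0$, let $N_k$
be either $N_k^\nu$ or $N_k^\tau$, and let $N_k(u)<\infty$. Then
$u\in W^1_{2,\loc}(G)$ and
\begin{equation}
\label{west}
\|\te_k^3\n u\|\le C N_k(u).
\end{equation}
\end{theorem}

\begin{proof}
Write $\te=\te_k$ and $S=s^k$. Suppose first that $u\in W_2^1(G)$ has compact
support in $G$. Put $r=|\n S|\,|u|$, and let $M_j(x)$ be built from $S(x)$ as in
Lemma \ref{alg}. Up to \eqref{pre}, all constants depend only on $s_0$ and $s_1$.

Let $M$ be one of $S,M_1,M_2,M_3$. The square root is a smooth function on
positive definite matrices, so $|M|\le C$ and $|\n M|\le C|\n S|$. Hence
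$\n(Mu)=M\n u+O(r)$, and Lemma \ref{key} with $v=Mu$ yields
\begin{equation}
\label{M}
\int_G\te^6\tr\bigl((M\n u)^2\bigr)dx\le
3\|\te^{-1}\div(\te^4Mu)\|^2+C\int_G\te^6\bigl(r|\n u|+r^2\bigr)dx.
\end{equation}

\emph{Magnetic case.} Integrate \eqref{alg1} for $A=\n u$ with the weight
$\te^6$. Use \eqref{M} with $M=S$ and the equality
$\frac12|A-A^t|^2=|\rot u|^2$.

\emph{Electric case.} Integrate \eqref{alg2} in the same way, and use \eqref{M}
with $M=M_1,M_2,M_3$. Here $\tr(S\n u)=\div(Su)+O(r)$. Since $M_j$ is
skew-symmetric, we also have
$$
|\div(\te^4M_ju)|\le\bigl|\tr\bigl(M_j\n(\te^4u)\bigr)\bigr|+C\te^4r
\le C|\rot(\te^4u)|+C\te^4r.
$$

In both cases the result is
$\|\te^3\n u\|^2\le C\bigl(N_k(u)^2+\|\te^3r\|\,\|\te^3\n u\|+\|\te^3r\|^2\bigr)$,
whence
\begin{equation}
\label{pre}
\|\te^3\n u\|\le C_1\bigl(N_k(u)+\|\te^3r\|\bigr).
\end{equation}
Lemma \ref{minor} with $\delta=1/(2C_1)$ now gives \eqref{west} for
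$k\ge k_0:=k_\delta$.

Next, fix $k\ge k_0$ and assume only that $N_k(u)<\infty$. Since $\te^{-4}$ is
locally Lipschitz, $\rot u$ and $\div(Su)$ are in $L_{2,\loc}(G)$. So
$u\in W^1_{2,\loc}(G)$ by Lemma \ref{interior}. The Lipschitz functions
$\chi_m=\min\{1,(m\te-1)_+\}$ have compact support in $G$, equal $1$ on
$\{\te>2/m\}$, and satisfy $\te|\n\chi_m|\le2|\n\te|$. By the Leibniz rule,
\begin{align*}
N_k(\chi_mu)&\le N_k(u)+C\bigl\|\te^3|\n\chi_m|\,u\bigr\|\\
&\le N_k(u)+2C\|\n\te\|_{L_\infty}\|\te^2u\|_{L_2(G\cap\{\te\le2/m\})}.
\end{align*}
The last term tends to zero as $m\to\infty$, because $\te^2u\in L_2(G)$.
It remains to apply \eqref{west} to $\chi_mu$ and let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{final}

\subsection{Case of a convex domain}
\label{convex}
\begin{theorem}
\label{conv}
Let $G\subset\R^3$ be a bounded convex domain and let $s$ satisfy \eqref{coef}
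in $G$. If $u\in F(G,s,\nu)$ or $u\in F(G,s,\tau)$, then $u\in W_2^1(G)$ and
$\|\n u\|\le C(G,s)\|u\|_{F(G,s)}$.
\end{theorem}

\begin{proof}
We treat the two cases together, with the following notation:
$$
\begin{array}{l|ccccc}
 & D & w & a & a_k & f\\ \hline
\text{magnetic} & \n & u & s & s^k & -\div(su)\\
\text{electric} & \rot & su & s^{-1} & (s^k)^{-1} & \rot u
\end{array}
$$
The boundary condition \eqref{nu} or \eqref{tau} then reads
\begin{equation}
\label{bc}
(aw,Dq)=(f,q)\qquad\text{whenever } q,\,Dq\in L_2(G).
\end{equation}

1) \emph{Approximating fields.} Consider the Hilbert space
$$
X_k=\{q\in L_{2,\loc}(G):\ Dq\in L_{2,\loc}(G),\ \
\|\te_k^2q\|^2+\|\te_k^2Dq\|^2<\infty\}.
$$
By the Riesz representation theorem there is $p_k\in X_k$ such that
\begin{equation}
\label{riesz}
\bigl(\te_k^2(w+Dp_k),\ \te_k^2a_kDq\bigr)+\bigl(\te_k^2(p_k-f),\ \te_k^2q\bigr)=0
\qquad\forall\,q\in X_k.
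\end{equation}
The choice $q=p_k$ shows that
\begin{equation}
\label{energy}
\|\te_k^2p_k\|+\|\te_k^2Dp_k\|\le C\|u\|_{F(G,s)},
\end{equation}
where $C$, here and below, is independent of $k$ and $u$. In the magnetic case
put $u_k=w+\n p_k$. Then \eqref{riesz} with $q\in C_0^\infty(G)$ gives
$$
\rot u_k=\rot u,\qquad \div(\te_k^4s^ku_k)=\te_k^4(p_k-f).
$$
In the electric case put $u_k=a_k(w+\rot p_k)$. Then, likewise,
$$
\div(s^ku_k)=\div(su),\qquad \rot(\te_k^4u_k)=\te_k^4(f-p_k).
$$
By \eqref{energy} and the bound $\te_k\le1$, the quantity $N_k^\nu(u_k)$,
respectively $N_k^\tau(u_k)$, is at most $C\|u\|_{F(G,s)}$. Theorem
\ref{weighted} yields
\begin{equation}
\label{unif}
\|\te_k^3\n u_k\|\le C\|u\|_{F(G,s)},\qquad k\ge k_0.
\end{equation}

2) \emph{Passage to the limit.} By \eqref{energy}, along a subsequence
$\te_k^2p_k\rightharpoonup p$ and $\te_k^2Dp_k\rightharpoonup z$ weakly in
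$L_2(G)$. Since $\te_k=1$ on each compact subset of $G$ for large $k$, we have
$z=Dp$. So $p$ is an admissible test function in \eqref{bc} and, for every $k$,
in \eqref{riesz}. By dominated convergence, $\te_k^2a_kDp\to aDp$ and
$\te_k^2p\to p$ strongly in $L_2(G)$. Taking $q=p$ in \eqref{riesz}, passing to
the limit and using \eqref{bc}, we find
$$
0=(w+Dp,\,aDp)+(p-f,\,p)=(aDp,Dp)+\|p\|^2 .
$$
Thus $p=0$ and $\te_k^2(w+Dp_k)\rightharpoonup w$. As $a_k\to a$ boundedly a.e.,
in both cases $\te_k^2u_k\rightharpoonup u$ in $L_2(G)$.

Let $G'\Subset G$ be open. Then $u_k\rightharpoonup u$ in $L_2(G')$, and
\eqref{unif} shows that $u\in W_2^1(G')$ with
$\|\n u\|_{L_2(G')}\le C\|u\|_{F(G,s)}$. The constant does not depend on $G'$,
and the theorem follows.
\end{proof}

\subsection{Change of variables}
\begin{lemma}
\label{change}
Let $\Phi\in W_3^2(G)$ be a bi-Lipschitz map of a bounded convex domain $G$ onto
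a domain $\omega\subset\R^3$, and let $s$ satisfy \eqref{coef} in $\omega$.
If $u\in F(\omega,s,\nu)$ or $u\in F(\omega,s,\tau)$, then $u\in W_2^1(\omega)$
and $\|u\|_{W_2^1(\omega)}\le C\|u\|_{F(\omega,s)}$.
\end{lemma}

\begin{proof}
Composition with a bi-Lipschitz map preserves the spaces $L_p$ and $W_p^1$.
The entries of $J=\n\Phi$ and of $J^{-1}$ belong to the algebra
$W_3^1(G)\cap L_\infty(G)$. In particular, $\det J$ is a Sobolev function with
$|\det J|\ge c>0$, so it has constant sign in $G$. Reflecting $G$ if necessary,
we assume that $\det J>0$.

For a field $v$ in $\omega$ put
$$
v^*=J^t(v\circ\Phi),\qquad v^\#=(\det J)J^{-1}(v\circ\Phi).
$$
The usual transformation rules hold whenever the functions and derivatives on
their right-hand sides are in $L_2$:
\begin{equation}
\label{rules}
\begin{aligned}
(v^\#,h^*)_{L_2(G)}&=(v,h)_{L_2(\omega)},&\qquad \n(\ph\circ\Phi)&=(\n\ph)^*,\\
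\div v^\#&=(\det J)\,(\div v)\circ\Phi,&\qquad \rot v^*&=(\rot v)^\#.
\end{aligned}
\end{equation}
Indeed, the first line consists of the change of variables formula and the chain
rule, and the rule for $\div$ follows from it by duality. For smooth $v$ we have
$\rot v^*=\n(v_i\circ\Phi)\times\n\Phi_i=(\rot v)^\#$, and local mollification
extends this to general $v$. The same rules hold for $\Phi^{-1}$. Hence
$h\mapsto h^*$ and $\ph\mapsto\ph\circ\Phi$ map the test classes of \eqref{tau}
and \eqref{nu} in $\omega$ onto those in $G$.

The matrix $\tilde s=(\det J)J^{-1}(s\circ\Phi)(J^{-1})^t$ satisfies \eqref{coef}
in $G$, with other constants, and $\tilde su^*=(su)^\#$. By \eqref{rules}, $u^*$
belongs to $F(G,\tilde s,\nu)$ or $F(G,\tilde s,\tau)$ respectively, and
$\|u^*\|_{F(G,\tilde s)}\le C\|u\|_{F(\omega,s)}$. Theorem \ref{conv} gives
$\|u^*\|_{W_2^1(G)}\le C\|u\|_{F(\omega,s)}$. Finally,
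$u\circ\Phi=(J^{-1})^tu^*$, and multiplication by an element of
$W_3^1\cap L_\infty$ is bounded in $W_2^1(G)$ by (S) and H\"older's inequality.
\end{proof}

\subsection{Localization}
\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\dd\Om$. The maps $\psi$, $\psi^{-1}$ of Definition \ref{class} are
locally Lipschitz. Replace $\tilde U$ by a ball $B\Subset\tilde U$ centred at
$\psi(x)$, and $U$ by $\psi^{-1}(B)$. Then $G=\psi(U\cap\Om)$ is bounded and
convex, and Lemma \ref{change} applies to $\Phi=\psi^{-1}$ and $\omega=U\cap\Om$.
For $x\in\Om$ the same is true with a small ball $U$ and $\psi=\mathrm{id}$.
Cover $\overline\Om$ by finitely many such sets $U_l$, put
$\omega_l=U_l\cap\Om$, and choose $\zeta_l\in C_0^\infty(U_l)$ with
$\sum_l\zeta_l=1$ on $\overline\Om$.

Let $u\in F(\Om,s,\tau)$ or $u\in F(\Om,s,\nu)$. By the Leibniz rule,
$\|\zeta_lu\|_{F(\omega_l,s)}\le C\|u\|_{F(\Om,s)}$. If $q$ is a test function
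for \eqref{tau} or \eqref{nu} in $\omega_l$, then $\zeta_lq$, extended by zero,
is a test function in $\Om$. Inserting it in the identity for $u$, we see that
$\zeta_lu$ satisfies the same boundary condition in $\omega_l$. So Lemma
\ref{change} gives $u=\sum_l\zeta_lu\in W_2^1(\Om)$ and
$$
\|u\|_{W_2^1(\Om)}\le\sum_l\|\zeta_lu\|_{W_2^1(\omega_l)}\le C\|u\|_{F(\Om,s)}.
$$
This proves \eqref{est} and the inclusions ``$\subset$'' in \eqref{eq}.

Conversely, let $u\in W_2^1(\Om)$. Applying (S) in each chart, we get
$u\in L_6(\Om)$. Hence $su\in W_2^1(\Om)$ and $u\in F(\Om,s)$. The boundary
conditions on the two sides of \eqref{eq} are the same, so the inclusions
``$\supset$'' hold as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} G.~S.~Alberti, Y.~Capdeboscq,
\emph{Elliptic regularity theory applied to time harmonic anisotropic Maxwell's
equations with less than Lipschitz complex coefficients},
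SIAM J. Math. Anal. 46 (2014), 998--1016.

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, V.~Girault,
\emph{Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{ACP} C.~A.~Antonini, G.~Ciraolo, F.~Pagliarin,
\emph{Second order regularity for degenerate $p$-Laplace type equations with
log-concave weights}, arXiv:2501.02106.

\bibitem{DL} G.~Da~Prato, A.~Lunardi,
\emph{Elliptic operators with unbounded drift coefficients and Neumann boundary
condition}, J. Differential Equations 198 (2004), 35--52.

\bibitem{FP} N.~Filonov, A.~Prokhorov,
\emph{Regularity of electromagnetic fields in convex domains},
Zap. Nauchn. Sem. POMI 425 (2014), 55--85; J. Math. Sci. (N.Y.) 210 (2015),
793--813; arXiv:1501.07081.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

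\bibitem{Ho} L.~H\"ormander,
\emph{An introduction to complex analysis in several variables},
3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{KK} S.~Kaizu, F.~Kikuchi,
\emph{An imbedding theorem for a Hilbert space appearing in electromagnetics},
Sci. Papers College Arts Sci. Univ. Tokyo 36 (1986), 81--89.

\bibitem{Mi} M.~Mitrea,
\emph{Dirichlet integrals and Gaffney--Friedrichs inequalities in convex
domains}, Forum Math. 13 (2001), 531--567.

\bibitem{Ng} V.~H.~Nguyen,
\emph{Dimensional variance inequalities of Brascamp--Lieb type and a local
approach to dimensional Pr\'ekopa's theorem},
J. Funct. Anal. 266 (2014), 931--955.

\bibitem{PW} D.~Pauly, M.~Waurick,
\emph{The closed range property and Gaffney's inequality of the de Rham complex
in unbounded domains}, arXiv:2602.00581.

\bibitem{Sa} J.~Saranen,
\emph{On an inequality of Friedrichs}, Math. Scand. 51 (1982), 310--322.

\bibitem{We} C.~Weber,
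\emph{Regularity theorems for Maxwell's equations},
Math. Methods Appl. Sci. 3 (1981), 523--536.

\end{thebibliography}

\end{document}
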